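\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Navigating ultrasmall worlds along exactly shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Greedy routing on navigable scale-free networks is known to find asymptotically shortest paths. This leaves room for a number of extra hops that diverges with the network size $N$. Here we count the hops exactly. We prove that for every $N$, and for all but a fraction $O(\langle k\rangle^{-c})$ of node pairs, greedy routing succeeds with at most one extra hop, where $\langle k\rangle$ is the average degree and $c>0$. Unless $\langle k\rangle$ is close to one of an explicit sequence of powers of $N$, almost all greedy paths are exactly shortest, and we give their length in closed form. At any fixed $\langle k\rangle$, the number of extra hops on successful paths remains of order one as $N\to\infty$. These results hold both for routing by distance alone and for degree-aware routing. For the former we also prove that extra hops do occur, both near the special values of $\langle k\rangle$ and at any fixed $\langle k\rangle$.
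\end{abstract}

\maketitle

Distances in scale-free networks are tiny. If degrees follow $P(k)\sim k^{-\gamma}$ with $2<\gamma<3$, two typical nodes in a network of size $N$ are of order $\ln\ln N$ hops apart~\cite{CH,DMS,CL}. This function grows so slowly that a single superfluous hop is a sizeable part of any realistic path. It is therefore not enough to know that a routing method is optimal to leading order. One needs to know how many hops it wastes.

Greedy routing (GR)~\cite{Kleinberg} is the simplest method that needs no map of the network. Nodes have coordinates in a hidden metric space~\cite{SKB,BKC}, and each node hands the message to the neighbor that looks best placed to deliver it. Under the \emph{geometric rule} this is the neighbor nearest to the destination. Under the \emph{degree-aware rule} the distance is discounted by the neighbor's expected degree, which essentially amounts to GR in hyperbolic space~\cite{KPKVB,BKLMM}.

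Bogu\~n\'a and Krioukov~\cite{BK} found, by a mean-field calculation and simulations, that geometric GR takes $\sim\ln\ln N$ hops. They concluded that the greedy paths of a large network are all shortest. The leading order has since been established rigorously. Bringmann \emph{et al.}~\cite{BKLMM} proved that the degree-aware rule succeeds with probability bounded away from zero, and that successful paths have $[2+o(1)]\ln\ln N/|\ln(\gamma-2)|$ hops, which is also the typical distance~\cite{BKL}. Chiu \emph{et al.}~\cite{CKLS} recently obtained the same leading order for the geometric rule. The prefactor is twice that of~\cite{BK}, because the descent from the hubs lasts as long as the climb. Both theorems allow the number of extra hops to diverge with $N$. They do not decide whether greedy paths are shortest, and simulations have been used both to support and to question the optimality of GR~\cite{KPKVB,CM}.

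Here we determine the greedy and shortest path lengths to the last hop. When the average degree is large, both rules waste at most one hop, whatever $N$ is. Outside narrow windows of the parameters they waste none. When the average degree is fixed, the waste is of order one. Finally, we show that the geometric rule does lose hops in the windows and at fixed average degree, so that the conclusion of~\cite{BK} is false without these qualifications. All statements are proved, and none relies on a mean-field approximation.

We work with the model of~\cite{SKB}. Take a compact geodesic space in which the volume of a ball of radius $\varrho$, up to the diameter, lies between two constant multiples of $\varrho^D$. Spheres, flat tori and cubes are examples. Dilate the space to volume $N$, and place nodes in it by a Poisson process of unit density. Each node has an independent hidden degree $\kappa\ge\kappa_0$ with density $\propto\kappa^{-\gamma}$, $2<\gamma<3$. Nodes at distance $d$ are linked independently with probability $r(x)$, where $x=d/(\mu\kappa\kappa')^{1/D}$. We assume only that
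\begin{equation}\label{r}
r(x)\le Cx^{-\alpha},\qquad 1-r(x)\le Cx^{c}.
\end{equation}
Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend on $\gamma$, $\alpha$, $r$ and the undilated space, but never on $N$, $\mu$ or $\kappa_0$. The functions $(1+x)^{-\alpha}$ and $e^{-x}$ used in~\cite{BK} satisfy Eq.~(\ref{r}), as do $1/(1+x^\alpha)$ and the step function. The second condition is not imposed in~\cite{CKLS}. We need it to make the last hop reliable. The density of links is controlled by
\[
\lambda=\mu\kappa_0^2,
\]
which equals $\langle k\rangle$ up to constant factors as long as $\lambda\le N$.

The source $s$ and target $t$ are two additional nodes with independent uniform positions and random hidden degrees. Probabilities below are thus expected fractions of node pairs. Write $|v|$ for the metric distance from $v$ to $t$. The \emph{score} of $v$ is $|v|$ under the geometric rule and $|v|^D/\kappa_v$ under the degree-aware rule, with ties broken in any fixed order. GR moves to the neighbor of lowest score if this improves the score, and fails otherwise. As in~\cite{CKLS} and~\cite{BKLMM}, respectively, we take $\alpha>D(\gamma-1)$ for the geometric rule and $\alpha>D$ for the degree-aware rule. Let $\tau$ be the number of greedy hops, with $\tau=\infty$ upon failure, and let $\cD$ be the shortest-path length.

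The results are expressed through $q=\gamma-2$ and the exponents
\begin{equation}\label{xi}
\xi_n=\sum_{i=1}^{n}q^{-\lfloor i/2\rfloor}=1+\frac1q+\frac1q+\frac1{q^2}+\frac1{q^2}+\cdots .
\end{equation}
For $\lambda>1$ and $N\ge1$ define
\begin{align}
n^*&=\min\{n:\ N\le\lambda^{\xi_n}\},\label{nstar}\\
\Delta&=\min_n|\theta_n|,\qquad \theta_n=\frac{\ln N}{\xi_n}-\ln\lambda .
\end{align}
Thus $e^{\Delta}$ is the factor that separates $\lambda$ from the nearest of the values $N^{1/\xi_n}$. We prove four statements.

(i) \emph{For both rules, all $N\ge1$ and all $\lambda>1$,}
\begin{equation}\label{one}
\Prob(\tau\le\cD+1<\infty)\ge1-C\lambda^{-c}.
\end{equation}

(ii) \emph{Under the same conditions,}
\begin{equation}\label{exact}
\Prob(\tau=\cD=n^*)\ge1-Ce^{-c\Delta}.
\end{equation}

(iii) \emph{For the geometric rule on a sphere or flat torus, if $n\ge3$ and $C\le\theta_n\le c\ln\lambda$, then}
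\begin{equation}\label{sharp}
\Prob(\cD<\tau<\infty)\ge e^{-C\theta_n}.
\end{equation}

(iv) \emph{Fix any $\lambda>0$ and let $N\to\infty$. Conditioned on success, for both rules,}
\begin{equation}\label{tight}
\tau=\frac{2\ln\ln N}{|\ln(\gamma-2)|}+O(1),\qquad \tau-\cD=O(1),
\end{equation}
\emph{where $O(1)$ means bounded in probability. For the geometric rule on a sphere or flat torus, $\Prob(\cD+\nu\le\tau<\infty)$ stays bounded away from zero for every fixed $\nu$.}

The mechanism is easiest to see after a change of units that exploits the self-similarity of the model~\cite{SKB}. Put $\ell=\ln\lambda/(1-q)$, measure degrees by $u=e^{\ell}\kappa/\kappa_0$, and multiply all lengths by $e^{(1+q)\ell/D}$. Then $x=d/(uu')^{1/D}$. Nodes have density $(1+q)u^{-2-q}\,du$ per unit volume for $u\ge e^{\ell}$, and the volume of the space is $e^L$ with
\[
L=\ln N+(1+q)\ell .
\]
The average degree now enters only through the cutoff $e^\ell$. We call $\ln u$ the log-degree, and denote the log-degrees of $s$ and $t$ by $a_s$ and $a_t$.

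A node of degree $u$ has about $uu'^{-q}$ neighbors of degree above $u'$, so one hop can multiply the log-degree by about $1/q$. After $i$ hops from $s$ and $j$ hops from $t$, the best available log-degrees are $a_sq^{-i}$ and $a_tq^{-j}$. Two distant nodes are linked when their log-degrees add up to $L$. A path of $n$ hops should meet this requirement at each of its links. This suggests that $\cD$ is close to $F(a_s,a_t)$, where
\begin{equation}\label{F}
\begin{split}
F(a,a')=\min\{n\ge1:\ &aq^{-i}+a'q^{-j}\ge L\ \text{for all}\\
&i,j\ge0,\ i+j=n-1\}.
\end{split}
\end{equation}
GR has no control over the hop at which it stops climbing and starts descending. But it needs none, since at $n=F$ \emph{every} turning point works. This is why a local rule can match a global search.

The precise form of this picture is our central estimate. Let $\eta=(1-q)/3$, and let $h_0$ be a large constant. \emph{Given $a_s$, $a_t$, and $h$ with $h_0\le h\le\eta\min(a_s,a_t)$,}
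\begin{equation}\label{main}
F(a_s+h,a_t+h)\le\cD\le\tau\le F(a_s-h,a_t-h)
\end{equation}
\emph{with probability at least $1-Ce^{-ch}$. The last inequality holds with this probability for any fixed positions of $s$ and $t$.} The margin $h$ does not have to grow with $N$. This is what allows us to resolve single hops.

We compute expected numbers of nodes and paths as integrals against the node density (the Mecke formula~\cite{LP}). With $\beta=\alpha/D>1$, summing Eq.~(\ref{r}) over dyadic shells around a node gives
\begin{equation}\label{shell}
\int_{d\ge\varrho}r(x)\,dy\le C\min\{uu',\,(uu')^{\beta}\varrho^{D(1-\beta)}\},
\end{equation}
where $y$ is the position of the other node.

We prove the first inequality in Eq.~(\ref{main}) by truncated path counting~\cite{DMM}. Define the caps
\[
U_i=\exp\left[(a_s+h)q^{-i}-\tfrac h2q^{-i/2}\right],\qquad i\ge0,
\]
and define $V_j$ in the same way from $a_t$. The numbers
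\[
\epsilon_i=U_{i-1}U_i^{-q}=\exp\left[-\tfrac h2(1-\sqrt q)\,q^{-(i-1)/2}\right]
\]
sum to at most $Ce^{-ch}$. To count self-avoiding paths from $s$, integrate over the positions of their nodes one at a time, beginning at the far end. By Eq.~(\ref{shell}) each link contributes at most $Cuu'$. An interior node of degree below $U$ therefore contributes at most $C\int_0^Uu^{-q}du=C_1U^{1-q}$. If the first $i$ interior nodes obey the caps $U_1,\dots,U_i$, then they and the source contribute at most
\[
U_0\prod_{m=1}^iC_1U_m^{1-q}=U_i\prod_{m=1}^iC_1\epsilon_m\le U_i .
\]
So the expected number of paths from $s$ that first break a cap at hop $i$ is at most $CU_{i-1}\int_{U_i}^\infty u^{-1-q}du\le C\epsilon_i$. With probability $1-Ce^{-ch}$ no path from $s$ breaks a cap $U_i$, and no path from $t$ breaks a cap $V_j$.

On this event every path of $i+j+1$ hops from $s$ to $t$ obeys the first $i$ caps from $s$ and the first $j$ caps from $t$. The position of $t$ has probability density $e^{-L}$, so the expected number of paths obeying these caps is at most $CU_iV_je^{-L}$. For each length below $F(a_s+h,a_t+h)$ we can choose $i$ and $j$ with $(a_s+h)q^{-i}+(a_t+h)q^{-j}<L$. The bound is then at most $C\exp[-\frac h2(q^{-i/2}+q^{-j/2})]$, whose sum over all $i,j$ is at most $Ce^{-h}$. This proves the first inequality. The argument also applies if $a_s$ and $a_t$ are merely upper bounds on the two log-degrees.

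For the last inequality we delete $t$ but keep its position as the goal. We call the resulting greedy route the \emph{blind route}. It is independent of the links of $t$. The true route follows it up to the first node linked to $t$, and then delivers. Two facts take care of the correlations between successive hops.

(A) Let $S$ be a fixed set of positions and degrees. Until it enters $S$, the blind route coincides with the route in the network from which the nodes in $S$ are removed. That network is independent of the nodes in $S$ and of their links. This is the basis of the layer technique of~\cite{BKLMM}, also used in~\cite{CKLS}.

(B) Given the route up to a node $v$, all that is known about the nodes of lower score is that they are not linked to the predecessors of $v$. The neighbors of $v$ among them thus form a Poisson process whose intensity is at most the unconditioned one.

The new ingredient is a family of layers, common to both phases and both rules, of which the route crosses at least one at \emph{every} hop, including the turn. Give each node the coordinates
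\[
a(v)=\ln u_v,\qquad b(v)=D\ln|v|-a(v).
\]
The degree-aware score is proportional to $e^{b(v)}$. Let $n=F(a_s-h,a_t-h)$, and define the increasing sequences
\begin{align*}
A_i&=(a_s-h)q^{-i}+hq^{-i/2},\\
B_j&=(a_t-h)q^{-j}+\tfrac h2q^{-j/2}.
\end{align*}
The layers are the nested sets $S_0\subset\dots\subset S_{n-1}$ given by
\begin{equation}\label{layers}
S_j=\{a\ge A_{n-1-j}\}\cup\{b\le\min(a,B_j)\}.
\end{equation}
By the definition of $n$ we have $A_{n-1-j}+B_j\ge L+h$, while every node has $a+b\le L+C\le L+h$. Hence
\begin{equation}\label{bB}
b\le B_j\quad\text{throughout }S_j .
\end{equation}
The source lies in $S_{n-1}$, because $A_0=a_s$. A node in $S_0$ has $b\le a_t-h/2$, so by Eq.~(\ref{r}) it is linked to $t$ with probability at least $1-Ce^{-ch}$. It remains to show that, with the same probability, the following holds for all $j\ge1$. \emph{If the first node $v$ of the blind route in $S_j$ is not in $S_{j-1}$, then the route continues from $v$ to a node in $S_{j-1}$.} The route then reaches $S_0$ within $n-1$ hops, and $\tau\le n$.

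Fix $j\ge1$, and put $i=n-1-j$ and $m=\min(i,j-1)$. Let $\delta=\beta-1-q$ for the geometric rule and $\delta=\beta-q$ for the degree-aware rule. In both cases $\delta>0$. Define two margins by
\[
g'=2g/\delta,\qquad g+g'=\tfrac h2(1-\sqrt q)\,q^{-m/2}.
\]
The sequences $A_i$ and $B_j$ were chosen so that
\begin{equation}\label{rec}
qA_{i+1}+g+g'\le A_i,\qquad qB_j+g+g'\le B_{j-1}.
\end{equation}
Let $v\in S_j\setminus S_{j-1}$ have coordinates $a,b$. Either $b>B_{j-1}$, or $b>a$, and in the latter case Eq.~(\ref{layers}) forces $a\ge A_i$. In both cases $b>(1-\eta)q^{-m}\min(a_s,a_t)$. It follows that $\max(b,\ell)\le b/(1-\eta)$ and $g+2g'\le hq^{-m/2}\le\eta b/(1-\eta)$. Since $q+\eta<1-\eta$,
\begin{equation}\label{room}
q\max(b,\ell)+g+2g'<b .
\end{equation}

We now name the log-degree $z$ at which the next hop aims. If $a<qb+g$, we say that $v$ is \emph{climbing} and set $z=(a-g)/q<b$. Then $a<b$ by Eq.~(\ref{room}), so $a\ge A_i$. Using Eq.~(\ref{rec}) and $v\notin S_{j-1}$ we get
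\begin{equation}\label{up}
z-g'\ge A_{i+1}>a\ge\ell .
\end{equation}
If $a\ge qb+g$, we say that $v$ is \emph{descending} and set $z=\max(b,\ell)$. Then $z\le B_j$, by Eq.~(\ref{bB}) and because $\ell\le a_t\le B_1$. Equations~(\ref{rec}) and~(\ref{room}) give
\begin{equation}\label{down}
qz+g+g'\le\min(B_{j-1},\,z-g').
\end{equation}
In both cases define a length $\varrho$ by
\begin{equation}\label{rho}
\varrho^D=e^{(1+q)z+g}\le e^{a+b}=|v|^D .
\end{equation}
For a climbing node the inequality holds because $\varrho^D=e^{a+z}$ and $z<b$. For a descending node with $z=b$ it is the definition of descending. If instead $z=\ell>b$, it follows from $a\ge\ell$ and Eq.~(\ref{room}).

We first show that $v$ has a good neighbor. Let $G$ be the set of nodes with log-degree at least $z$ in a ball of radius $\varrho/2$. For a descending node, center the ball at $t$. For a climbing node, center it on a geodesic from $v$ to $t$, at distance $\varrho$ from $v$. The expected size of $G$ is at least $c\varrho^De^{-(1+q)z}=ce^{g}$. All of $G$ lies within distance $\frac32e^{(a+z)/D}$ of $v$. By Eq.~(\ref{r}), the nodes of $G$ with log-degree above $z+C$, which are a fixed fraction of it on average, are each linked to $v$ with probability at least $1/2$.

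Moreover, $G\subset S_{j-1}$. For a climbing node this is Eq.~(\ref{up}). For a descending node it follows from Eq.~(\ref{down}), since $b\le qz+g$ on $G$. Now apply (A) with $S=S_{j-1}$. The node $v$ is the first node in $S_j$ of the route in the reduced network, and its neighbors in $G$ are Poisson in number given that network. The probability that $v$ exists and has no neighbor in $G$ is therefore at most $\exp(-ce^g)$.

Every $y\in G$ satisfies $|y|\le R$ and $b(y)\le X$, where
\begin{align*}
&R=|v|-\varrho/2, &&X=a+b-z &&\text{(climbing)},\\
&R=\varrho/2, &&X=qz+g &&\text{(descending)}.
\end{align*}
Here $R<|v|$, and $X<b$ by Eqs.~(\ref{up}) and~(\ref{room}). So if $v$ has a neighbor in $G$, the route continues to some node $w$. This node has $|w|\le R$ under the geometric rule and $b(w)\le X$ under the degree-aware rule. Suppose that $a(w)\ge z-g'$. If $v$ is climbing, then $w\in S_{j-1}$ by Eq.~(\ref{up}). If $v$ is descending, then $b(w)\le qz+g+g'$ under either rule, and $w\in S_{j-1}$ by Eq.~(\ref{down}).

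The only remaining danger is a \emph{light} neighbor, one that meets the bound $R$ or $X$ but has log-degree below $z-g'$. There is none if $z=\ell$, so we may take $z=b$ for a descending node. By (B) it suffices to bound the unconditioned expected number of light neighbors. Under the geometric rule, those of a climbing node are at least $\varrho/2$ away from it. By Eq.~(\ref{shell}) their expected number is at most
\[
C\varrho^{D(1-\beta)}\int_0^{e^{z-g'}}(e^au)^\beta u^{-2-q}\,du=Ce^{g-\delta g'} .
\]
Those of a descending node lie in a volume $C\varrho^D$, at least $|v|/2$ away from it. Their expected number is at most
\[
C\varrho^{D}\int_0^{e^{z-g'}}(ue^{-b})^\beta u^{-2-q}\,du=Ce^{g-\delta g'} .
\]
Under the degree-aware rule, a light neighbor $y$ of degree $u$ has $|y|^D\le ue^X\le e^{X+z-g'}\le|v|^De^{-g'}$. It thus lies in a volume $Cue^X$ and, for large $h_0$, at least $|v|/2$ away from $v$. In both phases $X=qz+g+b-z$ with $z\le b$, and the expected number is at most
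\begin{multline*}
C\int_0^{e^{z-g'}}ue^X(ue^{-b})^\beta u^{-2-q}\,du\\
=Ce^{g-\delta g'-(\beta-1)(b-z)}\le Ce^{g-\delta g'} .
\end{multline*}
Since $\delta g'=2g$, layer $j$ fails with probability at most $\exp(-ce^g)+Ce^{-g}\le Ce^{-g}$. Here $g=chq^{-m/2}$, and each value of $m$ occurs for at most two layers. The sum over all layers is at most $Ce^{-ch}$, however many there are. This completes the proof of Eq.~(\ref{main}).

Statements (i) and (ii) now follow by evaluating $F$. We may assume that $\lambda$ is large, since otherwise both are trivial; note that $\Delta\le|\theta_{n^*}|\le\ln\lambda$. The variables $a_s-\ell$ and $a_t-\ell$ are exponential with rate $1+q$. Because $F$ is nonincreasing in each argument, for $h_0\le h\le\eta\ell$ we have
\[
F(\ell+2h,\ell+2h)\le\cD\le\tau\le F(\ell-2h,\ell-2h)
\]
with probability $1-Ce^{-ch}$. For equal arguments, convexity makes the most balanced pair $(i,j)$ in Eq.~(\ref{F}) the binding one. Thus $F(a,a)\le n$ exactly when $L\le aQ_n$, where
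\[
Q_n=q^{-\lfloor(n-1)/2\rfloor}+q^{-\lfloor n/2\rfloor}=(1-q)\xi_n+1+q .
\]
This identity gives
\begin{equation}\label{Q}
L=\ell Q_n+\theta_n\xi_n,\qquad (1-q)\xi_n\le Q_n\le2\xi_n .
\end{equation}
Consequently, with probability $1-Ce^{-ch}$ and for all $n$ at once,
\begin{equation}\label{dich}
\theta_n<-4h\ \Rightarrow\ \tau\le n,\qquad \theta_n>4h\ \Rightarrow\ \cD>n .
\end{equation}
Taking $h=\min(\Delta/5,\eta\ell)\ge c\Delta$ proves (ii), which is trivial if this $h$ is below $h_0$. Next, $\xi_n\le2q^{-\lfloor n/2\rfloor}/(1-q)$ implies $\xi_{n+1}/\xi_n\ge1+(1-q)/2$. If $h$ is a small enough constant multiple of $\ln\lambda$, then at most one term of the decreasing sequence $\theta_n$ lies in $[-4h,4h]$. Equation~(\ref{dich}) then confines $\cD$ and $\tau$ to two consecutive integers, which proves (i).

We turn to fixed $\lambda$. For $0<a,a'<L/2$,
\begin{equation}\label{Fasy}
0\le F(a,a')-\frac{\ln[L^2/(4aa')]}{|\ln q|}<2 .
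\end{equation}
The upper bound is the inequality of arithmetic and geometric means. For the lower bound, take the largest $i$ and $j$ with $aq^{-i}<L/2$ and $a'q^{-j}<L/2$, and note that $F\ge i+j+2$. Now let $A>\ell$ be a large constant and $h=\eta A$. The success probability is bounded below, by Eq.~(\ref{main}) on the event $a_s,a_t\ge A$. The opposite bounds $a_s,a_t\le A$ hold with probability tending to one as $A\to\infty$. Given them, $\cD\ge F(A+h,A+h)$ with probability $1-Ce^{-ch}$. By Eq.~(\ref{Fasy}), this is the lower bound on $\cD$ needed for Eq.~(\ref{tight}).

For the upper bound, build the layers with $A$ in place of both $a_s$ and $a_t$. The passage from one layer to the next did not use the actual degrees of $s$ and $t$. So with probability $1-Ce^{-ch}$, a blind route that enters $S_{n-1}$ reaches $S_0$ within $n-1$ further hops, where $n=F(A-h,A-h)$. Before it enters $S_{n-1}$, its nodes have degree $u<e^A$ and thus at most $Ce^{A-q\ell}$ neighbors on average. By (B) the route ends at each of them with probability at least $\exp(-Ce^{A-q\ell})$. The number of these initial hops is therefore bounded in probability.

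The same is true of the hops after $S_0$. The expected number of nodes with $b\le B_0$ and $u\ge u_1$ is at most $Ce^{B_0}u_1^{-q}$, uniformly in $N$. Hence the nodes with $b\le B_0$ are bounded in probability both in number and in distance from $t$, and $s$ is among them with vanishing probability. After $S_0$, the degree-aware route stays among these nodes. The geometric route stays in a ball of bounded radius around $t$, which contains a bounded number of nodes. A successful route is at most one hop longer than the blind route. As $A$ can be arbitrarily large, Eq.~(\ref{tight}) follows.

It remains to show that extra hops occur. The reason is that geometric GR never looks behind the source. On a sphere or flat torus, geodesics are minimizing up to a length $R_0$ with $R_0^D\ge ce^L$, and $|s|\le R_0/2$ has a fixed positive probability. Condition on $a_s$ and $a_t$, and take $h$ as in Eq.~(\ref{main}). Choose $a'$ with $qa'\ge a_s$ such that $\varrho'=e^{(a_s+a')/D}$ is at most $R_0/2$. When $|s|\le R_0/2$, extend the geodesic from $t$ to $s$ by $\varrho'$, and consider the ball of radius $\varrho'/2$ around its endpoint.

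The neighbors of $s$ in this ball with log-degree at least $a'$ are Poisson in number. Their mean $M$ is within constant factors of $e^{a_s-qa'}\le1$, so one of them exists with probability at least $cM$. They are farther from $t$ than $s$ is, and are therefore independent of the geometric route given the positions of $s$ and $t$. Apply the last inequality in Eq.~(\ref{main}) to each of them as a source, in the network without $s$. The expected number that are more than $F(a'-h,a_t-h)$ hops from $t$ is at most $Ce^{-ch}M$. Hence, if $\cA$ is an event determined by the positions of $s$ and $t$ and by the route, and $|s|\le R_0/2$ on $\cA$, then
\begin{multline}\label{behind}
\Prob[\cA\text{ and }\cD\le1+F(a'-h,a_t-h)]\\
\ge e^{a_s-qa'}\left[c\Prob(\cA)-Ce^{-ch}\right].
\end{multline}

To finish (iv), take $a_s,a_t\in[A,A+1]$, which has a fixed positive probability, and $h=\eta A$. Let $\cA$ be the event that $|s|\le R_0/2$ and $F(2A,2A)\le\tau<\infty$. By Eq.~(\ref{main}), the bracket in Eq.~(\ref{behind}) exceeds a positive constant if $A$ is large. By Eq.~(\ref{Fasy}), a large enough constant $a'$ makes $1+F(a'-h,a_t-h)\le F(2A,2A)-\nu$ for all large $N$. This proves the second part of (iv).

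To prove (iii), write $\theta=\theta_n$. Take $a_s,a_t\in[\ell,\ell+1]$, which has a constant probability, and $h=\theta/4$. Let $\cA$ be the event that $|s|\le R_0/2$ and $n<\tau<\infty$. Equation~(\ref{Q}) gives $L>(\ell+1+h)Q_n$ for $\theta>4$. So by Eq.~(\ref{main}) the bracket in Eq.~(\ref{behind}) again exceeds a positive constant once $\theta$ is large. Set $a'=h+(\ell+K\theta)/q$, with $K$ a constant. We claim that for all $i+j=n-1$,
\begin{equation}\label{boost}
(\ell+K\theta)q^{-i}+(\ell-\theta)q^{-j}\ge\ell'Q_n\ge L,
\end{equation}
where $\ell'=\ell+\theta/(1-q)$. The second inequality is Eq.~(\ref{Q}). If $j\le i+1$, the left side is at least $\ell'(q^{-i}+q^{-j})\ge\ell'Q_n$, provided that $K$ is large enough. If $j\ge i+2$, then $q^{-i}+q^{-j}\ge(1+c)Q_n$, which suffices when $\theta/\ell$ is small. This proves the claim, and its cases $i\ge1$ give $F(a'-h,a_t-h)\le n-1$. The condition $\varrho'\le R_0/2$ holds because $a_s+a'\le(1+1/q)\ell+C\theta$, whereas $L\ge\ell Q_3=2\ell/q$. Finally, $0\le qa'-a_s\le(K+1)\theta$. Equation~(\ref{behind}) now yields $\cD\le n<\tau<\infty$ with probability at least $e^{-C\theta}$, which is (iii).

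These results have three notable consequences. First, the path length in Eq.~(\ref{nstar}) depends only on $\gamma$ and on the ratio $\ln N/\ln\lambda$. The dimension, the shape of the space, the function $r$ and the routing rule affect only the constants in the error terms. For $\gamma=5/2$, for example, the exponents $\xi_n$ are $1,3,5,9,13,21,\dots$. For large $\lambda$ and $\lambda^5\ll N\ll\lambda^9$, almost all pairs are exactly four hops apart, and GR connects them in exactly four hops. Integer-valued distance formulas built on the same doubly exponential growth are known for nonspatial random graphs~\cite{HHZ,HK}. Equation~(\ref{exact}) shows that in spatial networks such a formula is attained by a local rule.

Second, neither Eq.~(\ref{one}) nor Eq.~(\ref{exact}) can be strengthened qualitatively for the geometric rule. Let $\lambda\to\infty$ with $\theta_n$ held at a large constant. By (i) and (iii), a nonvanishing fraction of pairs then takes exactly one extra hop. In the range of (iii) we have $\theta_n=\Delta$, so the exponential dependence on $\Delta$ in (ii) is also the correct one. Successive thresholds $N=\lambda^{\xi_n}$ are a distance of order one apart in $\ln\ln N$, and near a threshold a unit change of $\theta_n$ shifts $\ln\ln N$ by about $1/\ln\lambda$. Integrating Eqs.~(\ref{exact}) and~(\ref{sharp}) over $\ln\ln N$, we find that the average fraction of geometric routes that are not shortest is of exact order $1/\ln\langle k\rangle$.

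Third, large size alone does not make greedy paths shortest. By (iv), at fixed $\langle k\rangle$ every finite excess is exceeded by a nonvanishing fraction of pairs, however large $N$ is. Exact optimality is produced by the average degree, which suppresses the relative fluctuations of the log-degrees near the two ends of the path.

To conclude, the cost of routing without global knowledge in these networks is of order one hop rather than $o(\ln\ln N)$ hops. At large average degree it is at most one hop, and away from the values $\langle k\rangle\sim N^{1/\xi_n}$ it is zero. We have not optimized the constants, so our bounds do not say how large $\langle k\rangle$ must be in a given real network. They also describe the distribution of path lengths rather than its mean, which would require finer control of rare long routes. Whether the degree-aware rule can avoid the extra hop inside the windows, and how the probability of that hop varies across a window, are natural next questions.

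\end{document}
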